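\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\title{Subspace codes for random errors and subspace coverings in ${\rm PG}(v-1,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\PG{{\rm PG}}
\def\GF{{\rm GF}}
\def\Hom{{\rm Hom}}
\def\Tr{{\rm Tr}}
\def\eps{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
A constant--dimension subspace code of minimum distance $4$ corrects one erasure or one insertion. For $n$--dimensional codewords in $\GF(q)^{2n}$, all known codes of this kind miss the packing bound by a constant factor. We show that the factor disappears when an arbitrarily small probability of decoding failure is allowed. For every codeword dimension $k\le v/2$ in $\GF(q)^v$ we construct codes that correct a random erasure or a random insertion and asymptotically attain the packing bound. We also solve the asymptotic covering problem for subspaces: for fixed $q$ and $v\to\infty$, the covering number $C_q(v,k,t)$ is asymptotic to the counting bound if and only if $v-k\to\infty$, however $k$ and $t$ vary. In $\PG(2n-1,q)$ both problems have the answer $(1+o(1))\,q^{n^2-n}\prod_{i\ge2}(1-q^{-i})^{-1}$. The problem for minimum distance exactly $4$ remains open.
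\end{abstract}

\section{Introduction}

Let $V$ be a vector space of dimension $v$ over $\GF(q)$. All dimensions below are vector space dimensions. Fix $1\le t<k<v$. A family of $k$--subspaces of $V$ has minimum subspace distance at least $2(k-t+1)$ when no $t$--subspace lies in two of its members, and $\cA_q(v,2(k-t+1);k)$ denotes the largest size of such a code. The family is a \emph{covering} when every $t$--subspace lies in some member, and $C_q(v,k,t)$ denotes the smallest size of a covering. Counting $t$--subspaces gives
$$
\cA_q(v,2(k-t+1);k)\ \le\ B_q(v,k,t):=\gb{v}{t}\Big/\gb{k}{t}\ \le\ C_q(v,k,t),
$$
where the brackets are Gaussian coefficients. The first inequality is the \emph{packing bound} \cite{EV1}. Since Koetter and Kschischang \cite{KK} proposed subspace codes for random network coding, a basic question has been how close one can come to it.

For fixed $q$ and $k$ the answer is known. Both inequalities are asymptotically sharp as $v\to\infty$, by Blackburn and Etzion \cite{BE}. They are equalities for all large admissible $v$, by Keevash, Sah and Sawhney \cite{KSS}. When $k$ is close to $v/2$ the best codes come from lifted maximum rank distance (MRD) codes \cite{De,Ga,SKK}, and a constant factor is lost. Heinlein and Kurz \cite{HK1} identified distance $4$ and $k=\lfloor v/2\rfloor$ as the worst case. This is the case studied by Cossidente and Pavese \cite{CP}, who enlarged a lifted MRD code in $\PG(2n-1,q)$ by means of constant--rank codes and hyperbolic quadrics. For $q=2$ and large $n$ their codes have about $1.13\cdot 2^{n^2-n}$ words, while the packing bound is about $1.73\cdot2^{n^2-n}$.

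The purpose of distance $4$ is to recover a codeword $U$ after one \emph{erasure}, when a hyperplane of $U$ is received, or after one \emph{insertion}, when a $(k+1)$--subspace through $U$ is received. Call a family $\cC$ of $k$--subspaces an \emph{$\eps$--code} if, for every $U\in\cC$,
\begin{itemize}
\item at most a proportion $\eps$ of the hyperplanes of $U$ lie in another member of $\cC$, and
\item at most a proportion $\eps$ of the $(k+1)$--subspaces through $U$ contain another member of $\cC$.
\end{itemize}
A $0$--code is a code of minimum distance at least $4$. An $\eps$--code corrects a uniformly random error of either kind with probability at least $1-\eps$, whichever word was sent. We write $\cA^\eps_q(v;k)$ for the largest size of an $\eps$--code. By duality we may assume $k\le v/2$. Random errors were studied in \cite{SKK2} at the level of capacity, which concerns the logarithm of the size and does not see the factor in question.

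Coverings by subspaces were studied in \cite{BE,Et,EV2,Pa}. In dual form they are the sets of subspaces that block all subspaces of a larger dimension \cite{EM}, that is, the $q$--analogues of Tur\'an systems. For ordinary Tur\'an systems, Pikhurko \cite{Pi} proved that the counting bound is tight up to a constant factor when the difference of the two set sizes is fixed.

In this paper we determine both $\cA_q^\eps$ and $C_q$ asymptotically. First, for every $\eps\in(0,1)$, all $v\ge v_0(\eps)$, all $q$ and all $2\le k\le v/2$,
$$
(1-\eps)\,B_q(v,k,k-1)\ \le\ \cA_q^\eps(v;k)\ \le\ (1-\eps)^{-1}B_q(v,k,k-1)
$$
(Theorem \ref{codes}). Second, for all $q$ and all $1\le t<k<v$,
$$
C_q(v,k,t)\ \le\ \Big(1+25\,q^{-\frac19\sqrt{(v-k)\min\{v-k,\,k-t\}}}\Big)B_q(v,k,t)
$$
(Theorem \ref{cover}). For fixed $q$ the condition $v-k\to\infty$ is also necessary for the ratio to tend to $1$ (Corollary \ref{iff}). We know of no earlier result of either kind for $k$ near $v/2$.

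Our codes need not have minimum distance $4$, and we do not improve the known bounds on $\cA_q(2n,4;n)$. What we show is that the whole constant--factor gap in that problem comes from the requirement that decoding never fail.

Both constructions reduce the problem to a much smaller Grassmannian. For the codes we add near--optimal colourings of that Grassmannian, given by the theorem of Pippenger and Spencer \cite{PS}, to syndromes of Gabidulin type. Coupling a colouring with a syndrome is familiar from the work of Kabatyanskii and Panchenko \cite{KP} in Hamming space and from the coset construction \cite{HK2}. The new feature is a single system of checks, with no spare redundancy, that can be solved in one order after an erasure and in another order after an insertion. For the coverings we view a lifted MRD code as a transversal design, as in \cite{ES}, and adapt the classical operation of truncating such a design.

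Throughout, $m=v-k$, $s=k-t$, $[i]=(q^i-1)/(q-1)$ and $c_q=\prod_{i\ge1}(1-q^{-i})^{-1}$. We use the standard estimates $q^{ij}\le\gb{i+j}{i}\le c_q\,q^{ij}$ and $c_q<\min\{4,1+6/q\}$. Two subspaces are \emph{disjoint} if they meet in $0$, and \emph{adjacent} if their intersection is a hyperplane of each.

\section{The geometric setting}

\subsection{Sections of lifted MRD codes}

If $x_1,\dots,x_t$ are elements of an extension field $L$ that are independent over $\GF(q)$, then the Moore matrix $(x_j^{q^i})_{0\le i<t,\,1\le j\le t}$ is non--singular. Hence every $\GF(q)$--linear map from a $t$--subspace of $L$ to $L$ is the restriction of exactly one member of the Gabidulin code
$$
\cM=\{x\mapsto\mu_0x+\mu_1x^q+\dots+\mu_{t-1}x^{q^{t-1}}\ :\ \mu_i\in L\}.
$$

For vector spaces $E$ and $W$, let $\Lambda(E,W)$ be the set of $t$--subspaces of $E\oplus W$ disjoint from $W$. These are the graphs of the linear maps $T_0\to W$, where $T_0$ is a $t$--subspace of $E$.

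Suppose that $\dim E=k+b$ with $0\le b\le t$, and that $\dim W=w\ge k$. Identify each of $E$ and $W$ with a subspace of $L=\GF(q^{w+b})$, and let $\pi:L\to L/W$ be the quotient map. For $\mu\in\cM$ put
$$
E_\mu=\{(x,\mu(x))\ :\ x\in E,\ \mu(x)\in W\}\ \le\ E\oplus W .
$$
Every member of $\Lambda(E,W)$ lies in $E_\mu$ for exactly one $\mu$. Also $\dim E_\mu\ge k$, with equality if and only if $\pi\mu:E\to L/W$ is onto. For $b=0$ this is a lifted MRD code.

Let $b\ge1$. Choose independent $\omega_1,\dots,\omega_b\in L$ such that $W$ is the common kernel of the maps $y\mapsto\Tr(\omega_ly)$. We have
$$
\Tr(\omega\mu(x))=\Tr(\mu^*(\omega)x),\qquad\text{where }\ \mu^*(\omega)=\sum_{i<t}(\mu_i\omega)^{q^{-i}} .
$$
As $\mu$ runs over $\cM$, so does the map $\omega\mapsto\mu^*(\omega)^{q^{t-1}}$. Since $b\le t$, the values $\mu^*(\omega_1),\dots,\mu^*(\omega_b)$ can be prescribed freely. Thus $\mu\mapsto\pi\mu|_E$ is a linear surjection from $\cM$ onto $\Hom(E,L/W)$.

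Now fix a $t$--subspace $T_0$ of $E$. The members of $\Lambda(E,W)$ lying over $T_0$ correspond to the $\mu\in\cM$ with $\pi\mu(T_0)=0$. For these $\mu$, the map induced by $\pi\mu$ is equidistributed in $\Hom(E/T_0,L/W)$. A random linear map from a space of dimension $s+b$ to one of dimension $b$ fails to be onto with probability at most $[b]q^{-s-b}\le q^{-s}$. This gives our first lemma.

\begin{lemma}\label{section}
Let $\dim E=k+b$, $0\le b\le t$ and $\dim W\ge k$. There is a family of subspaces of $E\oplus W$, disjoint from $W$ and of dimensions between $k$ and $k+b$, such that every member of $\Lambda(E,W)$ lies in exactly one of them. At most a proportion $q^{-s}$ of $\Lambda(E,W)$ lies in those of dimension greater than $k$.
\end{lemma}

\subsection{Two colourings}

We use the theorem of Pippenger and Spencer \cite{PS} in the following form (see also \cite{Ka}). \emph{For every $h\ge2$ and $\eta>0$ there is $\Delta_0$ such that, if $\Delta\ge\Delta_0$, every $h$--uniform hypergraph with maximum degree at most $\Delta$, in which any two vertices lie in at most one edge, has a proper edge colouring with at most $(1+\eta)\Delta$ colours.}

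Fix $q$ and $0<\eta<1/4$, and let $D$ be a space of dimension $2a$. Form a family $\cF$ by taking each $a$--subspace of $D$ independently with probability $(1-2\eta)(1-q^{-1})$. Every $(a-1)$--subspace lies in $[a+1]$ subspaces of dimension $a$, and every $(a+1)$--subspace contains the same number. The expected number of these in $\cF$ is at most $(1-2\eta)q^a$. By Hoeffding's inequality the actual number exceeds $(1-\eta)q^a$ with probability at most $\exp(-\eta^2q^a)$, and there are at most $8q^{a^2}$ subspaces to consider. So for large $a$ we can choose $\cF$ such that none of these numbers exceeds $(1-\eta)q^a$ and
\begin{equation}\label{sizeF}
|\cF|\ \ge\ (1-3\eta)(1-q^{-1})\gb{2a}{a}.
\end{equation}

Let $W_0$ and $R_0$ be spaces of dimension $f-a$. Define
\begin{align*}
\cF_1&=\{X\le D\oplus W_0\ :\ \dim X=a,\ \text{the projection of $X$ to $D$ is in }\cF\},\\
\cF_2&=\{X\le R_0\oplus D\ :\ \dim X=f,\ X\cap D\in\cF\}.
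\end{align*}
Regard each member of $\cF_1$ as the set of its $[a]$ hyperplanes. In this hypergraph two vertices lie in at most one edge, and every degree is at most $(1-\eta)q^a\cdot q^{f-a}$. For large $f$ it therefore has a proper edge colouring with $q^f$ colours.

The annihilator of $X\in\cF_2$ is an $a$--subspace of $R_0^*\oplus D^*$, and its projection to $D^*$ is the annihilator of $X\cap D$. Our bound for the $(a+1)$--subspaces of $D$ becomes a bound for the $(a-1)$--subspaces of $D^*$. So the same argument colours $\cF_2$.

\begin{lemma}\label{colour}
For all large $a$ there is a family $\cF$ satisfying \eqref{sizeF} with the following property. For all large $f$ there are maps $\kappa_i:\cF_i\to\GF(q^f)$, $i=1,2$, each taking different values on adjacent subspaces.
\end{lemma}

\subsection{Coordinates over an extension field}\label{chart}

Write $V=R\oplus D\oplus W$, where the summands have dimensions $k-a$, $2a$ and $m-a$. Call a $k$--subspace $U$ \emph{regular} if $U\cap W=0$ and $U+D+W=V$. Then
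$$
U^\circ=U\cap(D\oplus W)
$$
has dimension $a$ and projects injectively to $D$. We denote its image by $A(U)$. Given $A(U)$, there are $q^{a(m-a)}$ choices for $U^\circ$ and then $q^{(k-a)m}$ choices for $U$. So each $a$--subspace of $D$ arises from exactly $q^{km-a^2}$ regular subspaces.

Let $L$ be an extension of $\GF(q)$ of degree at least $2a$, and identify $D$ with a subspace of $L$. Tensor products are over $\GF(q)$. Let
$$
\Theta:V\otimes L\longrightarrow(R\otimes L)\oplus L^a
$$
be the $L$--linear extension of the map $r+x+w\mapsto(r;\,x,x^q,\dots,x^{q^{a-1}})$, where $r\in R$, $x\in D$ and $w\in W$. If $U$ is regular, then $U$ projects onto $R$ with kernel $U^\circ$, and the Moore matrix of a basis of $A(U)$ is non--singular. Hence $\Theta$ is bijective on $U\otimes L$.

For $\beta\in R\otimes L$, let $\xi_\beta(U)$ be the vector of $U\otimes L$ mapped to $(\beta;0)$. If $Y$ is a $(k+1)$--subspace through $U$, then the kernel of $\Theta$ on $Y\otimes L$ is one--dimensional. Let $\zeta(Y)$ span it.

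Suppose that $U$ and $U'$ are adjacent regular subspaces. Put $Y=U+U'$, and let $\lambda$ be a linear form on $Y$ with kernel $U'$, extended to $Y\otimes L$. Then $\lambda(\zeta(Y))\ne0$, because $\Theta$ is injective on $U'\otimes L$. It follows that
$$
\xi_\beta(U')=\xi_\beta(U)-\frac{\lambda(\xi_\beta(U))}{\lambda(\zeta(Y))}\,\zeta(Y).
$$
Applying a linear form to this identity, we obtain the next lemma.

\begin{lemma}\label{adjacent}
Let $U,U'$ be adjacent regular subspaces and let $\gamma:V\otimes L\to L$ be $L$--linear. Then $\gamma(\xi_\beta(U))=\gamma(\xi_\beta(U'))$ if and only if
$$
\xi_\beta(U)\in(U\cap U')\otimes L\qquad\text{or}\qquad\gamma(\zeta(U+U'))=0 .
$$
\end{lemma}

\section{The construction}

Fix $q$ and $\eps\in(0,1)$, and put $\eta=\eps/5$. Choose $a$ and then $f\ge2a$ so that Lemma \ref{colour} applies and
$$
3q^{-a}\le\eta,\qquad\gb{2a}{a}\ge(1-\eta)\,c_q\,q^{a^2}.
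$$
Assume that $m\ge k\ge4f$. Split the spaces $R$ and $W$ of Section \ref{chart} as
$$
R=R_0\oplus R_1\oplus R_2\oplus R_3,\qquad W=W_0\oplus W_1\oplus W_2\oplus W_3,
$$
with dimensions $f-a,\ f,\ f,\ k-3f$ and $f-a,\ f,\ f,\ m-3f$ respectively. Put $N=R_0\oplus D\oplus W$.

Let $\Omega$ be the set of regular $U$ with $A(U)\in\cF$. To $U\in\Omega$ we attach two smaller subspaces:
\begin{itemize}
\item $U^{(1)}\in\cF_1$, the projection of $U^\circ$ to $D\oplus W_0$;
\item $U^{(2)}\in\cF_2$, the projection of $U\cap N$ to $R_0\oplus D$.
\end{itemize}
The first depends only on $U^\circ$, and the second only on $U+W$.

Let $L_1=L_2=\GF(q^f)$ and $L_3=\GF(q^{m-3f})$. Both fields have degree at least $2a$. Fix one map $\Theta$ for each of the two fields, and write $\zeta_i(Y)$ for the vector $\zeta(Y)$ taken over $L_i$. In particular $\zeta_1=\zeta_2$. For $i=1,2,3$ make the following choices.
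\begin{itemize}
\item Let $\beta_i=\sum_le_l\otimes b_l\in R_i\otimes L_i$, where the $e_l$ form a basis of $R_i$ and the $b_l$ are independent over $\GF(q)$. No non--zero $\GF(q)$--linear form on $R_i$ vanishes at $\beta_i$. Put $\xi_i(U)=\xi_{\beta_i}(U)$.
\item Let $\gamma_i:V\to L_i$ be the projection to $W_i$ followed by a $\GF(q)$--linear isomorphism $W_i\to L_i$. Extend it $L_i$--linearly to $V\otimes L_i$.
\end{itemize}
For $(i,j)\in\{(1,1),(2,1),(1,2),(3,3)\}$ put $x_{ij}(U)=\gamma_j(\xi_i(U))$. If $U,U'\in\Omega$ are adjacent, with intersection $T$ and sum $Y$, then Lemma \ref{adjacent} says that
\begin{equation}\label{key}
x_{ij}(U)=x_{ij}(U')\iff\xi_i(U)\in T\otimes L_i\ \text{ or }\ \gamma_j(\zeta_j(Y))=0 .
\end{equation}
Define
$$
\Phi(U)=\Big(x_{11}(U),\ \ x_{21}(U)+\kappa_1(U^{(1)}),\ \ x_{12}(U)+\kappa_2(U^{(2)}),\ \ x_{33}(U)\Big).
$$
This map takes values in a set of size $q^{3f}\cdot q^{m-3f}=q^m$. Let $\cC$ be a largest fibre of $\Phi$ on $\Omega$. We show that $\cC$ is an $\eps$--code. Fix $U\in\cC$.

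\subsection{Erasures}

Call a hyperplane $T$ of $U$ \emph{good} if
$$
U^\circ\not\le T,\qquad\xi_1(U)\notin T\otimes L_1,\qquad\xi_3(U)\notin T\otimes L_3 .
$$
Write $T=\ker\lambda$ with $\lambda\in U^*$. The first condition fails on a subspace of $U^*$ of codimension $a$. The $\GF(q)$--linear map $\lambda\mapsto\lambda(\xi_i(U))$ is injective on the forms pulled back from $R_i$. So each of the other two conditions fails on a subspace of codimension at least $f$. Hence at most a proportion $3q^{-a}$ of the hyperplanes of $U$ are not good.

Suppose that a good $T$ lies in another member $U'$ of $\cC$, and put $Y=U+U'$. The first coordinate of $\Phi$ and \eqref{key} give $\gamma_1(\zeta_1(Y))=0$. By \eqref{key} again, $x_{21}(U)=x_{21}(U')$. The second coordinate of $\Phi$ then gives $\kappa_1(U^{(1)})=\kappa_1(U'^{(1)})$.

The subspace $T\cap U^\circ$ is a hyperplane of both $U^\circ$ and $U'^\circ$. So $U^{(1)}$ and $U'^{(1)}$ are equal or adjacent. They have the same colour, so they are equal. On the other hand $U^\circ\ne U'^\circ$, since otherwise $U=T+U^\circ\le U'$. Subtracting two vectors of $U^\circ$ and $U'^\circ$ with the same projection to $D\oplus W_0$, we find a non--zero vector
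$$
z\in Y\cap(W_1\oplus W_2\oplus W_3).
$$

As $\Theta(z)=0$, we may take $\zeta_j(Y)=z$ for all $j$. In particular $\gamma_1(z)=0$. Moreover $U+W=Y+W=U'+W$, so $U^{(2)}=U'^{(2)}$. The third coordinate of $\Phi$ now gives $x_{12}(U)=x_{12}(U')$, whence $\gamma_2(z)=0$ by \eqref{key}. In the same way the fourth coordinate gives $\gamma_3(z)=0$. Thus $z=0$, a contradiction.

\begin{prop}\label{erasure}
At most a proportion $3q^{-a}$ of the hyperplanes of $U$ lie in another member of $\cC$.
\end{prop}

\subsection{Insertions}

Call a $(k+1)$--subspace $Y$ through $U$ \emph{good} if
$$
Y\cap W=0,\qquad\gamma_1(\zeta_1(Y))\ne0,\qquad\gamma_3(\zeta_3(Y))\ne0 .
$$
Write $Y=U+\langle y\rangle$. The first condition fails when $y\in U+W$, which defines a subspace of $V/U$ of codimension $a$. We may take $\zeta_j(Y)=y-p_j(y)$, where $p_j(y)$ is the vector of $U\otimes L_j$ having the same image as $y$ under $\Theta$. The map $y\mapsto\gamma_j(y-p_j(y))$ is $\GF(q)$--linear on $V/U$. It is injective on the image of $W_j$, because $p_j$ vanishes on $W$. So each of the other two conditions fails on a subspace of codimension at least $f$. Hence at most a proportion $3q^{-a}$ of the $(k+1)$--subspaces through $U$ are not good.

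Suppose that a good $Y$ contains another member $U'$ of $\cC$, and put $T=U\cap U'$. The first coordinate of $\Phi$ and \eqref{key} give $\xi_1(U)\in T\otimes L_1$. By \eqref{key} again, $x_{12}(U)=x_{12}(U')$. The third coordinate of $\Phi$ then gives $\kappa_2(U^{(2)})=\kappa_2(U'^{(2)})$.

The subspaces $U\cap N$ and $U'\cap N$ are hyperplanes of $Y\cap N$, and projection along $W$ is injective on $Y$. So $U^{(2)}$ and $U'^{(2)}$ are equal or adjacent. They have the same colour, so they are equal, and therefore
$$
U\cap N=U'\cap N\le T .
$$

In particular $U^\circ=U'^\circ$ and $U^{(1)}=U'^{(1)}$. The second coordinate of $\Phi$ now gives $x_{21}(U)=x_{21}(U')$, whence $\xi_2(U)\in T\otimes L_2$ by \eqref{key}. In the same way the fourth coordinate gives $\xi_3(U)\in T\otimes L_3$.

Let $\lambda$ be a form on $U$ with kernel $T$. It vanishes on $U\cap N$, so it is the pull--back of a form $\bar\lambda$ on $R_1\oplus R_2\oplus R_3$. We have $\bar\lambda(\beta_i)=\lambda(\xi_i(U))=0$ for $i=1,2,3$. Thus $\bar\lambda=0$, a contradiction.

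\begin{prop}\label{insertion}
At most a proportion $3q^{-a}$ of the $(k+1)$--subspaces through $U$ contain another member of $\cC$.
\end{prop}

\subsection{The size of the code}

By Propositions \ref{erasure} and \ref{insertion}, $\cC$ is an $\eps$--code. Put
$$
B=B_q(v,k,k-1)=\gb{v}{k}\Big/[m+1]\ \le\ c_q\,q^{km}/[m+1].
$$
We have $(1-q^{-1})[m+1]=q^m-q^{-1}\ge(1-\eta)q^m$. Together with \eqref{sizeF} this gives
$$
|\cC|\ \ge\ |\cF|\,q^{km-a^2-m}\ \ge\ (1-3\eta)(1-\eta)(1-q^{-1})\,c_q\,q^{km-m}\ \ge\ (1-5\eta)B=(1-\eps)B .
$$

The remaining parameters are handled by known codes of minimum distance $4$. A lifted MRD code has
$$
q^{m(k-1)}\ \ge\ B\prod_{i\ge2}(1-q^{-i})\ \ge\ (1-q^{-1})B
$$
words, which is enough when $q\ge1/\eps$. For each of the finitely many smaller $q$, only the finitely many values $k<4f$ are left. For fixed $q$ and $k$, Blackburn and Etzion \cite{BE} proved that $\cA_q(v,4;k)/B\to1$ as $v\to\infty$.

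Conversely, each word of an $\eps$--code has at least $(1-\eps)[k]$ hyperplanes lying in no other word. So the code has at most $B/(1-\eps)$ words. This completes the proof of our first main result.

\begin{theorem}\label{codes}
For every $\eps\in(0,1)$ there is $v_0$ such that, for every prime power $q$, every $v\ge v_0$ and every $k$ with $2\le k\le v/2$,
$$
(1-\eps)\,B_q(v,k,k-1)\ \le\ \cA_q^\eps(v;k)\ \le\ (1-\eps)^{-1}B_q(v,k,k-1).
$$
\end{theorem}

\section{Coverings}

We now take $t,s,m\ge1$ as parameters, so that $k=t+s$ and $v=t+s+m$. Write
$$
B(t,s,m)=B_q(v,k,t)=\prod_{i=1}^t\frac{q^{m+s+i}-1}{q^{s+i}-1},\qquad\rho(t,s,m)=\frac{C_q(v,k,t)}{B(t,s,m)} .
$$
Each factor of the product is at least $q^m$.

We need three elementary facts, which go back to \cite{EV2}. First, the $k$--subspaces through a fixed $s$--subspace form a covering. Hence
\begin{equation}\label{trivial}
C_q(v,k,t)\le\gb{m+t}{t}\le c_q\,q^{mt},\qquad\rho(t,s,m)\le c_q<4 .
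\end{equation}

Second, the members of a covering that pass through a point induce a covering in the quotient by that point. Averaging over the points gives
\begin{equation}\label{mono}
\rho(t,s,m)\le\rho(t+1,s,m).
\end{equation}

Third, let $1\le s'\le s$. A covering with parameters $(t,s',m)$ in the quotient by an $(s-s')$--subspace pulls back to a covering with parameters $(t,s,m)$. Also
$$
\frac{B(t,s',m)}{B(t,s,m)}\le\prod_{i>s'}(1-q^{-i})^{-1}\le1+2q^{-s'} .
$$
Together with \eqref{trivial}, this gives
\begin{equation}\label{cone}
\rho(t,s,m)\le\rho(t,s',m)+8q^{-s'} .
\end{equation}

\subsection{$t$ small}

Let $\dim E=k+b$ with $0\le b\le t$, and let $\dim W\ge(J+1)k$ with $J\ge0$. We claim that $\Lambda(E,W)$ can be covered by at most
\begin{equation}\label{lifted}
(1+3q^{-sJ})\,|\Lambda(E,W)|\Big/\gb{k}{t}
\end{equation}
subspaces of dimension $k$. If $b=0$, then Lemma \ref{section} covers every member of $\Lambda(E,W)$ exactly once, so the first factor in \eqref{lifted} can be replaced by $1$.

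We argue by induction on $J$. For $J=0$, take the covering \eqref{trivial} of $E$ and apply the case $b=0$ to each of its members.

For $J\ge1$, write $W=W'\oplus W''$ with $\dim W'=k$. Let the $E_\mu$ be the subspaces that Lemma \ref{section} provides for $E$ and $W'$. Projection along $W''$ shows that $\Lambda(E,W)$ is the disjoint union of the sets $\Lambda(E_\mu,W'')$. The fibres of this projection have equal size, so the sets with $\dim E_\mu>k$ make up at most a proportion $q^{-s}$ of $\Lambda(E,W)$. Cover these by induction, and cover the others exactly. The relative excess is at most $q^{-s}\cdot3q^{-s(J-1)}$, which proves the claim.

Now let $J\ge1$ and $t=sJ$, and assume that $m\ge s(J^2+3J+1)$. Write $V=E\oplus W$ with $\dim E=k+t$. Then
$$
\dim W=m-t\ge s(J+1)^2=(J+1)k .
$$
By \eqref{lifted}, the $t$--subspaces disjoint from $W$ can be covered by at most $(1+3q^{-t})B(t,s,m)$ subspaces of dimension $k$. For each point $P$ of $W$, the estimate \eqref{trivial} in $V/P$ covers all $t$--subspaces through $P$ with at most $4q^{m(t-1)}$ further ones. (For $t=1$ a single one suffices.) As $W$ has at most $q^{m-t}$ points, these add at most $4q^{-t}B(t,s,m)$ members in all.

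\begin{prop}\label{small}
If $J\ge1$ and $m\ge s(J^2+3J+1)$, then $\rho(sJ,s,m)\le1+7q^{-sJ}$.
\end{prop}

\subsection{$t$ arbitrary}

Let $t>u\ge1$. Fix subspaces $S_0\le S\le V$ of dimensions $s$ and $m+s+u$. Then $\dim V/S=t-u$, and every $t$--subspace meets $S$ in dimension at least $u$. Let $\cD$ be a smallest covering of the $u$--subspaces of $S$ by $(u+s)$--subspaces of $S$. Consider two families of $k$--subspaces of $V$:
$$
\cC_1=\{U:\ U\cap S\in\cD\},\qquad\cC_2=\{U:\ S_0\le U,\ \dim(U\cap S)>u+s\}.
$$

Together they form a covering. Indeed, let $T$ be a $t$--subspace. If $\dim(T\cap S)=u$, choose $X\in\cD$ through $T\cap S$. Then $T+X$ has dimension $k$ and meets $S$ in $X$, so it lies in $\cC_1$. If $\dim(T\cap S)>u$, extend $(T\cap S)+S_0$ to a subspace $X$ of $S$ of dimension $\min\{\dim(T\cap S)+s,\ \dim S\}$. Then $\dim X>u+s$ and $\dim(T+X)\le k$, so every $k$--subspace through $T+X$ lies in $\cC_2$.

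A given $(u+s+j)$--subspace of $S$ equals $U\cap S$ for exactly $\gb{t-u}{j}q^{(t-u-j)(m-j)}$ subspaces $U$ of dimension $k$. Taking $j=0$, we get
$$
|\cC_1|=\rho(u,s,m)\,B(u,s,m)\,q^{(t-u)m}\le\rho(u,s,m)\,B(t,s,m).
$$
Summing over $1\le j\le\min\{m,t-u\}$, we get
\begin{align*}
|\cC_2|&=\sum_j\gb{m+u}{u+j}\gb{t-u}{j}q^{(t-u-j)(m-j)}\\
&\le16\sum_{j\ge1}q^{mt-j(u+j)}\ \le\ 10\,q^{-u}B(t,s,m).
\end{align*}

\begin{prop}\label{large}
If $t>u\ge1$, then $\rho(t,s,m)\le\rho(u,s,m)+10q^{-u}$.
\end{prop}

Apply Proposition \ref{small} with $u=sJ$. Use Proposition \ref{large} when $t>u$, and \eqref{mono} when $t<u$. For every $t$ we obtain
\begin{equation}\label{main}
\rho(t,s,m)\le1+17q^{-sJ}\qquad\text{whenever }J\ge1\text{ and }m\ge s(J^2+3J+1).
\end{equation}

It remains to choose $J$. If $m\ge5s$, take the largest $J$ allowed in \eqref{main}. Then $m<s(J^2+5J+5)\le11sJ^2$, so $sJ>\sqrt{sm/11}$. If $5\le m<5s$, put $s'=\lfloor m/5\rfloor\ge m/9$. Then \eqref{cone}, and \eqref{main} for $s'$ with $J=1$, give $\rho(t,s,m)\le1+25q^{-m/9}$. If $m\le4$, the same bound follows from $\rho(t,s,m)\le c_q<1+6/q$. This establishes our second main result.

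\begin{theorem}\label{cover}
For every prime power $q$ and all $1\le t<k<v$, with $m=v-k$ and $s=k-t$,
$$
1\ \le\ \frac{C_q(v,k,t)}{B_q(v,k,t)}\ \le\ 1+25\,q^{-\frac19\sqrt{m\min\{m,s\}}} .
$$
\end{theorem}

\subsection{A lower bound}

Suppose that $k>m$. We show that the ratio then exceeds $1$ by an amount that depends only on $q$ and $m$.

If $s\ge m$, then by \eqref{mono} we may assume $t=1$. In this case $B(1,s,m)=q^m+[m]/[s+1]$ lies strictly between $q^m$ and $q^m+\frac12$. A covering has at least $q^m+1$ members, so $\rho(1,s,m)\ge1+\frac13q^{-m}$.

If $s<m$, then by \eqref{mono} we may assume $k=m+1$. Write $B$ and $\rho$ for $B(t,s,m)$ and $\rho(t,s,m)$. In a smallest covering, the number of incidences between members and $t$--subspaces exceeds the number of $t$--subspaces by $(\rho-1)B\gb{k}{s}$. So we can delete at most this many members and be left with a family in which no two members share a $t$--subspace.

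No $(k+s)$--subspace contains two members of this family. Its size is therefore at most
$$
\gb{v}{k}\Big/\gb{k+s}{s}=B\,\gb{m+s}{s}\Big/\gb{m+1+s}{s}\ \le\ \frac B2 .
$$
It follows that $(\rho-1)\gb{m+1}{s}\ge\frac12$, and $\gb{m+1}{s}\le4q^{sm}$.

\begin{prop}\label{lower}
If $k>m$, then $\rho(t,s,m)\ge1+\frac18q^{-m\min\{m,s\}}$.
\end{prop}

Along a subsequence on which $m$ is bounded and $v\to\infty$, we eventually have $k>m$. So Theorem \ref{cover} and Proposition \ref{lower} determine exactly when the counting bound is asymptotically attained.

\begin{cor}\label{iff}
Fix $q$, and consider any sequence of parameters $1\le t<k<v$ with $v\to\infty$. Then $C_q(v,k,t)/B_q(v,k,t)\to1$ if and only if $v-k\to\infty$.
\end{cor}

By duality, $\rho(t,s,m)/\gb{m+s}{s}$ is the least possible proportion of $m$--subspaces in a family such that every $(m+s)$--subspace of $V$ contains a member. By \eqref{trivial} and \eqref{mono}, this proportion has a limit as $v\to\infty$. The limit is the $q$--Tur\'an density $\tau_q(m+s,m)$.

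\begin{cor}
As $m\to\infty$, we have $\tau_q(m+s,m)=(1+o(1))\big/\gb{m+s}{s}$, uniformly in $q$ and $s$.
\end{cor}

\begin{remark}
{\rm Theorem \ref{cover} also gives codes for any number $s$ of random erasures. Take a covering of size $(1+\delta)B$, where $B=B_q(v,k,t)$. At most $2\delta\gb{v}{t}$ incidences involve a $t$--subspace that lies in more than one member. So at most $2\sqrt\delta\,B$ members share more than a proportion $\sqrt\delta$ of their $t$--subspaces. Deleting them leaves at least $(1-2\sqrt\delta)B$ words, each of which is recovered after $s$ random erasures with probability at least $1-\sqrt\delta$. These codes need not correct insertions.}
\end{remark}

\section{The case of $\PG(2n-1,q)$}

Fix $q$, let $v=2n$ and $k=n$, and put $\alpha_q=\prod_{i\ge2}(1-q^{-i})^{-1}$. As $n\to\infty$,
$$
B_q(2n,n,n-1)=\prod_{i=2}^n\frac{q^{n+i}-1}{q^i-1}=(\alpha_q+o(1))\,q^{n^2-n}.
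$$

Apply Theorem \ref{codes} with $\eps=\eps(n)$ tending to $0$ slowly. Each word has $[n]$ hyperplanes and lies in $[n]$ subspaces of dimension $n+1$. Also $\gb{2n}{n-1}=\gb{2n}{n+1}=[n]\,B_q(2n,n,n-1)$. So at least a proportion $(1-\eps)^2$ of the $(n-1)$--subspaces lie in exactly one word, and at least the same proportion of the $(n+1)$--subspaces contain exactly one word. Together with Theorem \ref{cover}, this gives the following.

\begin{theorem}\label{central}
Let $q$ be fixed and $n\to\infty$.
\begin{enumerate}
\item[(1)] There are $o(1)$--codes of $n$--subspaces of $\GF(q)^{2n}$ of size $(\alpha_q+o(1))\,q^{n^2-n}$, and no $o(1)$--code is asymptotically larger. For these codes, all but a vanishing proportion of the $(n-1)$--subspaces lie in exactly one word, and all but a vanishing proportion of the $(n+1)$--subspaces contain exactly one word.
\item[(2)] $C_q(2n,n,n-1)=(\alpha_q+o(1))\,q^{n^2-n}$.
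\end{enumerate}
\end{theorem}

\begin{remark}
{\rm A lifted MRD code with these parameters has $q^{n^2-n}$ words. The codes of \cite{CP} have $(1+\sigma_q+o(1))\,q^{n^2-n}$ words, where $\sigma_q$ is the limiting proportion of $n\times n$ matrices of rank at most $n-2$. For $q=2$ we have $1+\sigma_2=1.133\ldots$ and $\alpha_2=1.731\ldots$. We do not know whether $\cA_q(2n,4;n)/q^{n^2-n}$ tends to $\alpha_q$. By Theorem \ref{central}, a proof that it does not would have to use an argument that fails as soon as a vanishing proportion of the subspaces of dimensions $n-1$ and $n+1$ may be incident with more than one word.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BE} S. R. Blackburn, T. Etzion, The asymptotic behavior of Grassmannian codes, {\em IEEE Trans. Inform. Theory} 58 (2012), 6605--6609.

\bibitem{CP} A. Cossidente, F. Pavese, Subspace codes in $\PG(2n-1,q)$, {\em Combinatorica} 37 (2017), 1073--1095.

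\bibitem{De} P. Delsarte, Bilinear forms over a finite field, with applications to coding theory, {\em J. Combin. Theory Ser. A} 25 (1978), 226--241.

\bibitem{EM} J. Eisfeld, K. Metsch, Blocking $s$--dimensional subspaces by lines in $\PG(2s,q)$, {\em Combinatorica} 17 (1997), 151--162.

\bibitem{Et} T. Etzion, Covering of subspaces by subspaces, {\em Des. Codes Cryptogr.} 72 (2014), 405--421.

\bibitem{ES} T. Etzion, N. Silberstein, Codes and designs related to lifted MRD codes, {\em IEEE Trans. Inform. Theory} 59 (2013), 1004--1017.

\bibitem{EV1} T. Etzion, A. Vardy, Error-correcting codes in projective space, {\em IEEE Trans. Inform. Theory} 57 (2011), 1165--1173.

\bibitem{EV2} T. Etzion, A. Vardy, On $q$--analogs of Steiner systems and covering designs, {\em Adv. Math. Commun.} 5 (2011), 161--176.

\bibitem{Ga} E. M. Gabidulin, Theory of codes with maximum rank distance, {\em Problems of Information Transmission} 21 (1985), 1--12.

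\bibitem{HK1} D. Heinlein, S. Kurz, Asymptotic bounds for the sizes of constant dimension codes and an improved lower bound, arXiv:1705.03835.

\bibitem{HK2} D. Heinlein, S. Kurz, Coset construction for subspace codes, {\em IEEE Trans. Inform. Theory} 63 (2017), 7651--7660.

\bibitem{KP} G. A. Kabatyanskii, V. I. Panchenko, Unit sphere packings and coverings of the Hamming space, {\em Problems of Information Transmission} 24 (1988), 261--272.

\bibitem{Ka} J. Kahn, Asymptotically good list-colorings, {\em J. Combin. Theory Ser. A} 73 (1996), 1--59.

\bibitem{KSS} P. Keevash, A. Sah, M. Sawhney, The existence of subspace designs, arXiv:2212.00870.

\bibitem{KK} R. Koetter, F. R. Kschischang, Coding for errors and erasures in random network coding, {\em IEEE Trans. Inform. Theory} 54 (2008), 3579--3591.

\bibitem{Pa} F. Pavese, On $q$--covering designs, {\em Electron. J. Combin.} 27 (2020).

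\bibitem{Pi} O. Pikhurko, Constructions of Tur\'an systems that are tight up to a multiplicative constant, {\em Adv. Math.} 464 (2025).

\bibitem{PS} N. Pippenger, J. Spencer, Asymptotic behavior of the chromatic index for hypergraphs, {\em J. Combin. Theory Ser. A} 51 (1989), 24--42.

\bibitem{SKK} D. Silva, F. R. Kschischang, R. Koetter, A rank-metric approach to error control in random network coding, {\em IEEE Trans. Inform. Theory} 54 (2008), 3951--3967.

\bibitem{SKK2} D. Silva, F. R. Kschischang, R. Koetter, Communication over finite-field matrix channels, {\em IEEE Trans. Inform. Theory} 56 (2010), 1296--1305.

\end{thebibliography}
\end{document}
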